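\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Finite groups containing the Parker--Stroth fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exoticity index of the Parker--Stroth fusion system at the prime $p$ is shown to grow at least exponentially with $p$. The least order of a Sylow $p$-subgroup of a finite group whose fusion contains this system is determined for $p=11$ and $13$, and for all $p\ge 11$ among groups with no classical composition factor in characteristic $p$.
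\end{abstract}

\maketitle

\section{Introduction}

In this paper we measure how far the fusion systems of Parker and Stroth \cite{PS} are from being realizable. For each prime $p\ge 5$, those authors construct a saturated fusion system $\F$ on a group $S$ of order $p^{p-1}$, and they prove that $\F\ne\F_S(G)$ for every finite group $G$ with Sylow $p$-subgroup $S$. We allow $G$ to be any finite group containing $S$, and we ask only that $\F\subseteq\F_S(G)$. Put
$$\mu=\frac{(p+1)p^{(p-3)/2}-2}{p-1}\qquad\text{and}\qquad \nu=\frac13\binom{2p-3}{p-1}.$$
For $p\ge 11$ we show that a Sylow $p$-subgroup of $G$ has order at least $p^{\min\{\mu,\nu\}}$. If $p\le 13$, or if no composition factor of $G$ is a classical group in characteristic $p$, then its order is at least $p^\mu$, and this bound is attained (see Theorem~\ref{main}). For example, when $p=11$ we have $|S|=11^{10}$, while the smallest possible Sylow $11$-subgroup of $G$ has order $11^{17569}$.

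The question comes from work of Park \cite{Park1}. He proved that every saturated fusion system $\mathcal E$ on $S$ equals $\F_S(G)$ for some finite group $G\ge S$, and he defined the \emph{exoticity index} $e(\mathcal E)$ as the least value of $\log_p(|G|_p/|S|)$ over such groups. In these terms the main result of \cite{PS} is $e(\F)\ge 1$. We obtain $e(\F)>3^{p-3}$ for all $p\ge 11$, and $e(\F)\ge(4-o(1))^p$ as $p$ grows (see Corollary~\ref{index}). Upper bounds for the index of other exotic systems are given in \cite{Park2,War}. The saturated fusion systems on $S$ have been studied by Moragues Moncho \cite{MM} and by Grazian and Parker \cite[Theorem B]{GP}, whose exoticity results concern groups in which $S$ is a Sylow subgroup. For background on fusion systems see \cite{AKO}.

The proof has two steps. We first bound the degrees of the representations of $S$ that respect the fusion. The main point is that in characteristic $p$ the centre of $S$ must have a Jordan block of size $p$, and that this forces exponentially large degree. We then reduce to a composition factor of $G$ and apply the classification of the finite simple groups, which is used nowhere else. Some restriction on $p$ is needed: for $p=5$ the underlying amalgam has $\mathrm{Co}_1$ as a completion \cite{PS}, and this group has $S$ as a Sylow $5$-subgroup.

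\section{The amalgams}

Throughout, $p\ge 11$ is a prime, $m=p-4$ and $n=(p-3)/2$. Thus $m=2n-1$ and $n\ge 4$. Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We start by recalling what we need from \cite[Section 2]{PS}.

Let $V$ be the space of homogeneous polynomials of degree $m$ in $\FF_p[X,Y]$. It has dimension $2n$ and carries a non-degenerate alternating form $\beta$. Here $\beta(X^{m-i}Y^i,X^{m-j}Y^j)$ is non-zero exactly when $i+j=m$, and $\beta(X^m,Y^m)=-1$. The set $Q=V\times\FF_p$ with multiplication
$$(u,a)(v,b)=(u+v,a+b+\beta(u,v))$$
is an extraspecial group of order $p^{2n+1}$ and exponent $p$. Its centre $Z$ is generated by $z=(0,1)$, and we identify $Q/Z$ with $V$. For $g,h\in Q$ we write $[g,h]=z^{\langle g,h\rangle}$, so that $\langle\ ,\ \rangle$ induces the form $2\beta$ on $V$.

The group $L=\FF_p^\times\times\GL_2(p)$ acts on $V$, the first factor by scalars and the second by substitution. It multiplies $\beta$ by scalars, and so acts on $Q$ coordinatewise. Set $P=QL/C_L(Q)$; this group is called $P_1$ in \cite{PS}. Let $s$ be the element of $\SL_2(p)$ which fixes $X$ and maps $Y$ to $X+Y$, and put
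$$S=Q\langle s\rangle,\qquad B=N_P(S)=Q\rtimes B_0,$$
where $B_0$ is the image in $P$ of the stabilizer in $L$ of the line $\langle X\rangle$. The subgroup $O^{p'}(P)=Q\rtimes\SL_2(p)$ is generated by its Sylow $p$-subgroups and acts irreducibly on $V$.

There is an element $w\in V$, in which $Y^m$ has coefficient $1$, such that $x=s(w,0)$ and $z$ generate an elementary abelian group $W$ of order $p^2$ with the following properties \cite[Lemma 2.7 and Theorem 2.9]{PS}. The group $C=N_P(W)$ is contained in $B$, and it is identified with the normalizer of a Sylow $p$-subgroup $D$ of $K=W\rtimes\SL(W)$. The fusion systems of the amalgams $P\ast_CK$ and $B\ast_CK$ are
$$\F=\langle\F_S(P),\F_D(K)\rangle\qquad\text{and}\qquad\F_0=\langle\F_S(B),\F_D(K)\rangle$$
by \cite[Theorem 1]{Rob}. The first is the subject of \cite[Proposition 3.5]{PS}, and the second is mentioned at the end of that paper.

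Put $q=(X^m,0)\in Q$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $Z(S)=Z$.
\item The element $q$ normalizes $W$ and induces a transvection on it. No element of $W\setminus Z$ centralizes $q$, and each $g\in W\setminus Z$ is $S$-conjugate to $gz$.
\item $S$ is generated by the $B$-conjugates of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $s$ centralizes $z$ and acts non-trivially on $V$. Since $s$ centralizes $q$ and $\beta(X^m,w)=-1$, we have $[q,x]=z^{-2}$, and (ii) follows.

Let $\sigma\in B$ be the image of $(-1,1)\in L$. Then $x^\sigma=s(-w,0)$, and so $x^{-1}x^\sigma=(-2w,0)$. Now $x$ acts on $V$ as $s$ does, with a single Jordan block, and $w\notin[V,s]$. Hence $\langle W,W^\sigma\rangle$ covers $Q/Z$. As it also contains $z$ and $x$, it equals $S$.
\end{proof}

\begin{lemma}\label{omega}
The group $B$ acts on a set $\Omega$ of size $p^{n+1}$ on which $W$ is semiregular. In particular, $S$ acts faithfully on $\Omega$.
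\end{lemma}

\begin{proof}
The subspace $U=\langle X^{m-i}Y^i\mid 0\le i<n\rangle$ is totally isotropic and $B_0$-invariant. So $A=U\times\{0\}$ is an abelian subgroup of $Q$ of order $p^n$ which is normalized by $B_0$. Let $\Omega$ be the set of cosets of $AB_0$ in $B$. An element of $S$ which fixes a point of $\Omega$ is $B$-conjugate to an element of $S\cap AB_0=A\langle s\rangle$. This subgroup meets $Z$ trivially and centralizes $\langle q,z\rangle$. Both $Z$ and $\langle q,z\rangle$ are normal in $B$, so Lemma~\ref{basic}(ii) shows that no non-trivial element of $W$ fixes a point. Faithfulness follows from Lemma~\ref{basic}(i).
\end{proof}

\begin{lemma}\label{gens}
The system $\F_0$ is generated by $\F_S(B)$ and $\SL(W)$. The system $\F$ is generated by $\F_0$ and $\Aut_P(Q)$.
\end{lemma}

\begin{proof}
Suppose that $g\in K$ and that $R$ and $R^g$ lie in $D$. If $R\not\le W$, then $D=WR$, and so $g\in N_K(D)=C\le B$. Similarly, if $g\in P$ and $R$ and $R^g$ lie in $S$, then $R\le Q$ or $g\in B$.
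\end{proof}

\section{The representations}

Let $k$ be a field. We call a finite-dimensional $kS$-module $M$ \emph{stable} if $z$ acts non-trivially on $M$, so that $S\le\GL(M)$, and every element of $\SL(W)$ is induced by conjugation in $\GL(M)$. Set
$$\ell=(p+1)p^{n-1}.$$
We deal first with characteristic other than $p$, where we use the fact that the faithful absolutely irreducible representations of $Q$ have degree $p^n$.

\begin{lemma}\label{cross}
If $\mathrm{char}\,k\ne p$ and $M$ is a stable $kS$-module, then $\dim[M,W]\ge(p-1)\ell$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. As $\SL(W)$ is transitive on the non-trivial linear characters of $W$, these all occur in $M$ with the same multiplicity $a\ge 1$. An eigenspace of $z$ for a non-trivial eigenvalue therefore has dimension $pa$. It is a sum of faithful irreducible $kQ$-modules, so $p^n$ divides $pa$. Hence $\dim[M,W]=(p^2-1)a\ge(p^2-1)p^{n-1}$.
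\end{proof}

\begin{lemma}\label{proj}
Suppose that $k$ is algebraically closed of characteristic other than $p$, that $Q\le\PGL_d(k)$, and that $z$ is conjugate in $\PGL_d(k)$ to each of its non-trivial powers. Then $d\ge(n+2)p^n$.
\end{lemma}

\begin{proof}
For $g\in Q$, let $\hat g$ be a preimage in $\GL_d(k)$, and choose $\hat z$ of order $p$. The map $h\mapsto[\hat g,\hat h]$ is a homomorphism from $C_Q(g)$ to the group of scalars. Since $n\ge 2$, the group $C_Q(g)$ is non-abelian, and so $z$ lies in the kernel. Thus $\hat z$ is central in the preimage of $Q$. Fix a primitive $p$th root of unity $\zeta\in k$. It follows that
$$[\hat g,\hat h]=\zeta^{\gamma(g,h)}\hat z^{\langle g,h\rangle}\qquad(g,h\in Q)$$
for some alternating form $\gamma$ on $V$.

Let $\Lambda$ be the set of $a\in\FF_p$ such that $\zeta^a$ is an eigenvalue of $\hat z$. Then $|\Lambda|\ge 2$, and for each $i\in\FF_p^\times$ the set $i\Lambda$ is a translate of $\Lambda$. If $\Lambda\ne\FF_p$, then we may multiply $\hat z$ by a power of $\zeta$ to arrange that the elements of $\Lambda$ sum to $0$. Comparing sums then gives $i\Lambda=\Lambda$ for all $i$. So $|\Lambda|\ge p-1$ in any case.

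The $\zeta^a$-eigenspace of $\hat z$ affords a projective representation of $V$ with commutator form $\gamma+a\langle\ ,\ \rangle$. Its dimension is divisible by $p^n$ if this form is non-degenerate. The Pfaffian of the form is a polynomial in $a$ of degree exactly $n$, and so vanishes for at most $n$ values of $a$. Hence $d\ge(p-1-n)p^n=(n+2)p^n$.
\end{proof}

\begin{lemma}\label{perm}
If $Q\le\Sym(d)$, then $d\ge p^{n+1}$. If, in addition, the normalizer of $Q$ in $\Sym(d)$ is irreducible on $Q/Z$, then $d\ge 2p^{n+1}$.
\end{lemma}

\begin{proof}
Consider an orbit of $Q$ on which $z$ acts non-trivially, and let $A$ be the stabilizer of one of its points. Then $A\cap Z=1$, so $AZ/Z$ is totally isotropic and $|A|\le p^n$. Hence the orbit has length at least $p^{n+1}$. If $d<2p^{n+1}$, then there is only one such orbit and $|A|=p^n$. The subspace $AZ/Z$ does not depend on the choice of point, and so is invariant under the normalizer of $Q$.
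\end{proof}

For the rest of this section $k$ has characteristic $p$, and $t=z-1\in kS$.

\begin{lemma}\label{quad}
Let $M$ be a finite-dimensional $kS$-module with $M(x-1)^2=0$. Then $Mt=0$.
\end{lemma}

\begin{proof}
Suppose that $Mt\ne 0$. As $S$ is a $p$-group, there is a linear map $\phi:M\to k$ which vanishes on $[Mt,S]$ but not on $Mt$. Choose $v\in M$ with $\phi(vt)=1$. Then $\phi(vtg)=1$ for all $g\in S$.

Put $y=(Y^m,0)$ and, for $\lambda\in\FF_p$, put $y_\lambda=x^{-\lambda}yx^\lambda$. The image of $y_\lambda$ in $V$ is $(\lambda X+Y)^m$. Hence $[y_\lambda,y]=z^c$, where $c$ is a positive integer congruent to $-2\lambda^m$ modulo $p$. In $kS$ we have
$$y_\lambda y-yy_\lambda=yy_\lambda(z^c-1)=t\,yy_\lambda(1+z+\dots+z^{c-1}),$$
and therefore
$$\phi(v(y_\lambda y-yy_\lambda))=-2\lambda^m\qquad\text{for all }\lambda\in\FF_p.$$
However, $x^{\pm\lambda}$ acts on $M$ as $1\pm\lambda(x-1)$, so the left side is a polynomial in $\lambda$ of degree at most $2$. As $2<m<p$, this is impossible.
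\end{proof}

Lemma~\ref{quad} seems to say only that $x$ has a Jordan block of size at least $3$ on each faithful module. Applied to a submodule of a stable module, it gives much more.

\begin{lemma}\label{block}
If $M$ is a stable $kS$-module, then $Mt^{p-1}\ne 0$.
\end{lemma}

\begin{proof}
Let $j\ge 1$ be maximal with $Mt^j\ne 0$, and suppose that $j\le p-2$. Let $J$ be the radical of $kW$ and $I$ the annihilator of $M$ in $kW$. Every non-trivial element of $W$ is conjugate to $z$ in $\GL(M)$. Hence $(xz^b-1)^{j+1}\in I$ for all $b\in\FF_p$. Modulo $J^{j+2}$, this element equals
$$((x-1)+bt)^{j+1}=\sum_{i=0}^{j+1}b^i\binom{j+1}{i}(x-1)^{j+1-i}t^i.$$
Since $j+1\le p-1$, the binomial coefficients are non-zero, and a Vandermonde determinant shows that these $p$ elements span $J^{j+1}/J^{j+2}$. Thus $J^{j+1}\subseteq I+J^{j+2}$. As $J$ is nilpotent, we get $J^{j+1}\subseteq I$.

Now $M_0=Mt^{j-1}$ is a $kS$-submodule of $M$ with $M_0(x-1)^2=0$ and $M_0t\ne 0$. This contradicts Lemma~\ref{quad}.
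\end{proof}

The next proof is a truncated form of the commutator argument behind Bernstein's inequality for the Weyl algebra \cite{Ber}.

\begin{proposition}\label{modular}
If $M$ is a stable $kS$-module of dimension $d$, then
$$1+\frac{d(d-1)}2\ge\binom{2p-3}{p-1}.$$
\end{proposition}

\begin{proof}
Let $R=kQ$, and let $I$ be the annihilator of $M$ in $R$. Since $Q$ acts by unitriangular matrices, $\dim R/I\le 1+d(d-1)/2$. Choose $g_1,\dots,g_{2n}\in Q$ whose images form a basis of $V$. The number of elements
\begin{equation}\label{monomials}
t^i(g_1-1)^{a_1}\cdots(g_{2n}-1)^{a_{2n}}\qquad\text{with }i+a_1+\dots+a_{2n}\le p-1
\end{equation}
is $\binom{2n+p}{p-1}=\binom{2p-3}{p-1}$. We show that they are linearly independent modulo $I$.

Write $\overline R=R/tR$ and $u_j=\overline{g_j}-1$, so that $\overline R=k[u_1,\dots,u_{2n}]/(u_1^p,\dots,u_{2n}^p)$. For $0\le i\le p-1$, define an ideal of $\overline R$ by
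$$I_i=\{\overline f\mid f\in R,\ t^if\in I+t^{i+1}R\}.$$
If $1\in I_i$, then $I$ contains the product of $t^i$ with a unit, contrary to Lemma~\ref{block}. So each $I_i$ is proper.

Choose $h_j\in Q$ with $\langle g_i,h_j\rangle=\delta_{ij}$. For $g\in Q$ we have $g^{h_j}-g\equiv\langle g,h_j\rangle tg$ modulo $t^2R$. By linearity, for each $f\in R$ there is $f'\in R$ with
$$f^{h_j}-f=tf'\qquad\text{and}\qquad\overline{f'}=(1+u_j)\frac{\partial\overline f}{\partial u_j}.$$
Suppose that $i\le p-2$ and $t^if+t^{i+1}f_1\in I$. Conjugating by $h_j$ and subtracting, we obtain $t^{i+1}f'\in I+t^{i+2}R$. As $1+u_j$ is a unit, this proves that
\begin{equation}\label{derive}
\frac{\partial}{\partial u_j}I_i\subseteq I_{i+1}\qquad(0\le i\le p-2).
\end{equation}

Now suppose that a non-trivial linear combination of the elements (\ref{monomials}) lies in $I$, and let $i$ be the least exponent of $t$ which occurs in it. Then $I_i$ contains a non-zero polynomial in $u_1,\dots,u_{2n}$ of some degree $b\le p-1-i$. Since $b<p$, a suitable partial derivative of order $b$ of this polynomial is a non-zero constant. By (\ref{derive}) this constant lies in $I_{i+b}$, which is a contradiction.
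\end{proof}

\section{The fusion systems}

With $\mu$ and $\nu$ as in the introduction and $\mu_0=(p^{n+1}-1)/(p-1)$, Legendre's formula gives
$$p^{\mu}=p^\ell\,(\ell!)_p\qquad\text{and}\qquad p^{\mu_0}=(p^{n+1}!)_p.$$
Note that $p^n+p<\mu_0<\mu<2p^n$.

We say that a finite group $G\ge S$ is \emph{admissible} if $\Aut_G(W^b)\ge\SL(W^b)$ for all $b\in B$. It is \emph{fully admissible} if also $\Aut_G(Q)\ge\Aut_{O^{p'}(P)}(Q)$. Thus $G$ is admissible if $\F_0\subseteq\F_S(G)$, and fully admissible if $\F\subseteq\F_S(G)$. The advantage of these weaker conditions is that they pass to normal subgroups containing $S$.

\begin{lemma}\label{factor}
If $G$ is admissible, then $S$ embeds in a composition factor of $G$ in such a way that this factor is admissible. The same holds with ``fully admissible'' in place of ``admissible''.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may suppose that $G$ has a proper non-trivial normal subgroup $N$. If $S\cap N=1$, then $S$ embeds in $G/N$ and the hypothesis holds for $G/N$.

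Otherwise $z\in N$ by Lemma~\ref{basic}(i). For $b\in B$, all non-trivial elements of $W^b$ are $G$-conjugate to $z$, and so $W^b\le N$. Hence $S\le N$ by Lemma~\ref{basic}(iii). Now $\Aut_N(W^b)$ is normal in $\Aut_G(W^b)$ and contains the transvection induced by $q^b$. It therefore contains $\SL(W^b)$. Likewise, $\Aut_N(Q)$ is normal in $\Aut_G(Q)$ and contains $\Aut_S(Q)$, so it contains $\Aut_{O^{p'}(P)}(Q)$ when $G$ is fully admissible. Thus the hypothesis holds for $N$.
\end{proof}

\begin{proposition}\label{simple}
Let $G$ be an admissible simple group. Then one of the following holds.
\begin{enumerate}
\item $G$ is a classical group in characteristic $p$ and $|G|_p\ge p^\nu$.
\item $G$ is a classical group in characteristic other than $p$ and $|G|_p\ge p^\mu$.
\item $G$ is an alternating group and $|G|_p\ge p^{\mu_0}$. If $G$ is fully admissible, then $|G|_p\ge p^\mu$.
\end{enumerate}
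\end{proposition}

\begin{proof}
We go through the finite simple groups, taking their orders from \cite{GLS}. As $S$ is non-abelian, so is $G$. For $p\ge 11$, a Sylow $p$-subgroup of a sporadic group has order at most $p^3$, so $G$ is not sporadic. If $G=\Alt(d)$, then (iii) follows from Lemma~\ref{perm}, because $2\mu_0>\mu$.

Suppose that $G$ is an exceptional group of Lie type, where we include the Suzuki, Ree and Tits groups. Then $G$ acts faithfully on a Lie algebra of dimension at most $248$, and this is a stable module for $S$. In characteristic other than $p$ this contradicts Lemma~\ref{cross}. In characteristic $p$ it contradicts Proposition~\ref{modular}, since
$$1+\frac{248\cdot 247}2=30629<92378=\binom{19}{10}\le\binom{2p-3}{p-1}.$$

We are left with $G=H/Z(H)$, where $H$ is $\SL_d(r)$, $\SU_d(r)$, $\Sp_d(r)$ or $\Omega^\varepsilon_d(r)$. Assume first that $p$ divides $|Z(H)|$. Then either $H=\SL_d(r)$ and $p$ divides $r-1$, or $H=\SU_d(r)$ and $p$ divides $r+1$. The diagonal matrices show that $|G|_p\ge p^{d-2}$. By Lemma~\ref{proj} we have $d-2\ge 6p^n-2>\mu$, and so (ii) holds.

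Now assume that $p$ does not divide $|Z(H)|$. Then $|G|_p=|H|_p$, and the preimage of $S$ in $H$ has a unique Sylow $p$-subgroup, which we identify with $S$. The natural module $M$ for $H$ is a stable module for $S$ of dimension $d$.

If $p$ divides $r$, then $|H|_p$ is at least $p^{d(d-2)/4}$. Proposition~\ref{modular} shows that $d\ge 5$, and so
$$\frac{d(d-2)}4\ge\frac13\left(1+\frac{d(d-1)}2\right)\ge\nu.$$
This is (i).

Finally, suppose that $p$ does not divide $r$. By Lemma~\ref{cross}, $d\ge\dim[M,W]\ge(p-1)\ell$. For each $j\ge 1$, the number $r^{(p-1)j}-1$ is divisible by $p\,j_p$, where $j_p$ is the $p$-part of $j$. Unless $H$ is orthogonal and $d=(p-1)\ell$, the order formula for $H$ contains the factors $r^{(p-1)j}-1$ for $1\le j\le\ell$. Hence $|H|_p\ge p^\ell(\ell!)_p=p^\mu$.

In the remaining case the factors with $j<\ell$ are still present, and the last is replaced by $r^{d/2}-\varepsilon$. Since $\ell$ is even, $p\,\ell_p$ divides $r^{d/2}-1$, and so we obtain the same bound if $\varepsilon=+$. If $\varepsilon=-$, then the quadratic form takes the value $1$ on exactly $r^{d/2-1}(r^{d/2}+1)$ vectors. This number is prime to $p$, so $W$ fixes a non-zero vector and $\dim[M,W]<d=(p-1)\ell$, a contradiction. Thus (ii) holds.
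\end{proof}

We next show that $\mu$ cannot be increased. As is usual, we realize fusion by means of a character which is constant on fusion classes.

\begin{lemma}\label{example}
Let $r$ be a prime which is a primitive root modulo $p^2$, and let $G=\GL_{(p-1)\ell}(r)$. Then $|G|_p=p^\mu$, and $S$ embeds in $G$ so that $\F\subseteq\F_S(G)$.
\end{lemma}

\begin{proof}
By the choice of $r$, the prime $p$ divides $r^i-1$ only when $i=(p-1)j$, and then the $p$-part of $r^i-1$ is $p\,j_p$. Hence $|G|_p=p^\ell(\ell!)_p=p^\mu$.

Take $\Omega$ from Lemma~\ref{omega} and put $M_1=[\FF_r\Omega,Z]$. This is a module for $B$ of dimension $(p-1)p^n$. Its Brauer character $\chi_1$ takes the value $-p^n$ on $Z\setminus\{1\}$. As $z$ has no non-zero fixed vectors on $M_1$, the character $\chi_1$ vanishes at each $g\in S$ which is $S$-conjugate to $gz$. So it vanishes on $Q\setminus Z$ and, by Lemma~\ref{basic}(ii), on $W\setminus Z$.

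Let $M_2$ be the direct sum of $p^{n-1}$ copies of the augmentation ideal of $\FF_r[S/Q]$. Its Brauer character $\chi_2$ takes the value $(p-1)p^{n-1}$ on $Q$ and the value $-p^{n-1}$ on $S\setminus Q$.

The $\FF_rS$-module $M=M_1\oplus M_2$ is faithful of dimension $(p-1)\ell$, and we identify $G$ with $\GL(M)$. Its character $\chi=\chi_1+\chi_2$ is $B$-invariant. It is constant on $Z\setminus\{1\}$ and on $Q\setminus Z$, so its restriction to $Q$ is invariant under $\Aut(Q)$. Moreover, $\chi$ takes the value $-p^{n-1}$ at every non-trivial element of $W$. By Lemma~\ref{gens}, $\chi$ is therefore preserved by every morphism $\varphi:R\to S$ in $\F$. As $r\ne p$, the two $\FF_rR$-module structures on $M$ given by the inclusion and by $\varphi$ are isomorphic. This means that $\varphi$ is induced by conjugation in $G$.
\end{proof}

We can now assemble our main result. It applies, in particular, to every finite group containing the amalgam formed by $P$ and $K$.

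\begin{theorem}\label{main}
Let $p\ge 11$ be a prime, and let $G$ be a finite group containing $S$ such that $\F\subseteq\F_S(G)$.
\begin{enumerate}
\item $|G|_p\ge p^{\min\{\mu,\nu\}}$.
\item If $p\le 13$, or if no composition factor of $G$ is a classical group in characteristic $p$, then $|G|_p\ge p^\mu$.
\end{enumerate}
For every $p\ge 11$ there is a group $G$ which satisfies the hypothesis of \textup{(ii)} and has $|G|_p=p^\mu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{factor}, some composition factor of $G$ is fully admissible, and we apply Proposition~\ref{simple} to it. This gives (i), and also (ii) for groups with no classical composition factor in characteristic $p$. For $p=11$ we have $\mu=17569$ and $\nu=92378/3$, while for $p=13$ we have $\mu=433175$ and $\nu=1352078/3$. In both cases $\mu<\nu$, so (ii) follows from (i). The last assertion is Lemma~\ref{example}, since a suitable prime $r$ exists by Dirichlet's theorem.
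\end{proof}

\begin{corollary}\label{index}
For $p\ge 11$ we have
$$e(\F)\ge\min\{\mu,\nu\}-(p-1)>3^{p-3}.$$
As $p\to\infty$, the middle term is asymptotic to $4^p/(24\sqrt{\pi p})$.
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{main}(i). We have $\mu-p>p^n>3^{p-3}$. Also $\nu>4\cdot 3^{p-3}$, because this holds for $p=11$ and $\binom{2j-3}{j-1}$ at least triples when $j\ge 2$ is increased by $1$. The last statement follows from Stirling's formula.
\end{proof}

The smaller system $\F_0$ can be treated in the same way.

\begin{proposition}
Theorem~\ref{main} remains true when $\F$ and $\mu$ are replaced throughout by $\F_0$ and $\mu_0$. In particular, $e(\F_0)>3^{p-3}$ for $p\ge 11$.
\end{proposition}

\begin{proof}
The lower bounds follow as before from Lemma~\ref{factor} and Proposition~\ref{simple}, using $p^n+p<\mu_0<\mu$. For equality take $G=\Sym(\Omega)$, which has $|G|_p=p^{\mu_0}$. As $B$ acts on $\Omega$, we have $\F_S(B)\subseteq\F_S(G)$. As $W$ is semiregular on $\Omega$, every automorphism of $W$ is induced in $G$. Hence $\F_0\subseteq\F_S(G)$ by Lemma~\ref{gens}.
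\end{proof}

Two questions remain open. For $p\ge 17$ we have not decided whether the condition on composition factors can be dropped from Theorem~\ref{main}(ii). By the proof of Proposition~\ref{simple}, it could be dropped if every stable module in characteristic $p$ had dimension at least $2\sqrt\mu+2$. Secondly, we do not claim that $\F=\F_S(G)$ for the groups in Lemma~\ref{example}, so they give no upper bound for $e(\F)$, whose exact value we have not determined.

\end{document}
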